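# Jamison's Theorem for Modules and for Local Rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a finite module over an arbitrary ring, with composition factors $S_1,\dots,S_l$. We prove that the least number of cosets of submodules whose union is $M\setminus\{0\}$ equals $\sum_{i=1}^l(|S_i|-1)$. For Dedekind domains this was conjectured by Khare and Tikaradze. We also prove that, over a finite local ring $R$ with radical $J$ and residue field $\mathbb F_q$, the smallest subset of $R^n$ meeting every affine hyperplane has exactly $|J|(n(q-1)+1)$ points. Bounds for multiple covers and multiple blocking sets are obtained as well. The first result rests on the valuations of Lubin–Tate torsion points, and the second on replacing $J$ by a multiple point over $\mathbb F_q$.

*2020 Mathematics Subject Classification*: Primary 05B40; Secondary 11B25, 11S31, 16P10, 51C05, 51E21.

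*Key words and phrases*: covers by cosets, Lubin–Tate modules, affine blocking sets, Hjelmslev geometries.

## 1. Introduction

The nonzero vectors of $\mathbb F_q^n$ are covered by the $n(q-1)$ hyperplanes $x_i=a$ with $a\ne0$, and the $n(q-1)+1$ points on the coordinate axes meet every affine hyperplane. In 1977 R. E. Jamison [J] showed that neither construction can be improved. A short proof was given by A. E. Brouwer and A. Schrijver [BS].

**Theorem 1.1** (Jamison, Brouwer–Schrijver). (i) *If $\mathbb F_q^n\setminus\{0\}$ is a union of $k$ cosets of subspaces, then $k\ge n(q-1)$.*

(ii) *A subset of $\mathbb F_q^n$ meeting every affine hyperplane has at least $n(q-1)+1$ points.*

In 1992 A. A. Bruen [Br] proved that $n$ may be replaced by $n+t-1$ in these bounds if every nonzero vector is covered, or every hyperplane is met, at least $t$ times.

Over a field the two parts of Theorem 1.1 are dual to each other. Over a ring they become different problems with different answers. We solve the first over all rings and the second over all finite local rings. Rings have an identity but need not be commutative, and modules are unital left modules.

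*Definition* 1.1. For a finite module $M$ over a ring $R$, with a composition series $M=M_0\supset M_1\supset\dots\supset M_l=0$, put
$$f_R(M)=\sum_{i=1}^l\bigl(|M_{i-1}/M_i|-1\bigr).\tag{1.1}$$

*Remark* 1.1. By the Jordan–Hölder theorem, $f_R(M)$ is well defined and $f_R(M)=f_R(H)+f_R(M/H)$ for every submodule $H$. The set $M_{i-1}\setminus M_i$ consists of $|M_{i-1}/M_i|-1$ cosets of $M_i$. Hence $M\setminus\{0\}$ is a union of $f_R(M)$ cosets of submodules. For an abelian group $G$ of order $\prod p^{\alpha_p}$ we have $f_{\mathbb Z}(G)=\sum\alpha_p(p-1)$, the Mycielski function of $|G|$.

*Definition* 1.2. A finite system of cosets in $M$, with repetitions allowed, is an *$m$-cover* if each element of $M$ lies in at least $m$ of them. It is a *punctured $t$-cover* if $0$ lies in none of them and each nonzero element lies in at least $t$ of them. Here $m$ and $t$ are positive integers.

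For $R=\mathbb Z$ the analogue of Theorem 1.1(i) was found by B. Szegedy [Sz] and by G. Lettl and Z. W. Sun [LS].

**Theorem 1.2** (Szegedy, Lettl–Sun). *A punctured $1$-cover of a finite abelian group $G$ by cosets of subgroups has at least $f_{\mathbb Z}(G)$ members.*

Lettl and Sun proved more generally that $k\ge m+f_{\mathbb Z}(G/H)$ whenever a coset of $H$ is irredundant in an $m$-cover of an abelian group $G$ by $k$ cosets. For $m=1$ and an arbitrary group, B. Sambale [Sa] has recently obtained $[G:H]\le2^{k-1}$.

A. Khare and A. Tikaradze [KT, Section 7] proposed a common generalization of Theorems 1.1(i) and 1.2. In our notation it reads as follows.

**Khare–Tikaradze Conjecture.** *Let $R$ be a Dedekind domain with finite residue fields, and let $M$ be a finite $R$-module. Then the least number of cosets of submodules whose union is $M\setminus\{0\}$ is $f_R(M)$.*

They treated cyclic modules. Theorem 1.1 applies when $M$ is a vector space over the relevant residue field, and Theorem 1.2 applies when the residue fields have prime order. None of this covers, for instance, the $\mathbb Z[i]$-module $(\mathbb Z[i]/9\mathbb Z[i])^n$ with $n\ge2$. Our first theorem proves the conjecture, with no hypothesis on the ring.

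**Theorem 1.3.** *Let $M$ be a module over any ring $R$.*

(i) *If $M$ is finite, then the least size of a punctured $1$-cover of $M$ by cosets of submodules is $f_R(M)$.*

(ii) *Let $\{a_s+N_s\}_{s=1}^k$ be an $m$-cover of $M$ by cosets of submodules. Suppose that $a\in M$ lies in exactly $m$ of the cosets, and let $H$ be the intersection of the corresponding $m$ submodules. Then $M/H$ is finite and*
$$k\ge m+f_R(M/H).\tag{1.2}$$
*In particular, $k\ge m+f_R(M/N_j)$ if the coset $a_j+N_j$ cannot be omitted. The bound (1.2) is attained for every submodule $H$ of finite index.*

Over a Dedekind domain we can also allow multiplicities.

**Theorem 1.4.** *Let $M$ be a finite module over a Dedekind domain or a field $R$. If $k$ cosets of submodules form a punctured $t$-cover of $M$, then*
$$k\ge f_R(M)+(t-1)f_R(R/\operatorname{Ann}M).\tag{1.3}$$

*Remark* 1.2. For a field, (1.3) is Bruen's bound. For cyclic $M$ it is attained by repeating the cover in Remark 1.1 $t$ times. Jamison also proved a finer form of Theorem 1.1(i), for subspaces of a prescribed codimension; we do not extend that form here.

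*Example* 1.1. Let $R$ be the ring of integers of a number field of degree $h$ in which the prime $p$ is inert, and let $M=(R/p^\alpha R)^n$. For a punctured $1$-cover of $M$, Theorem 1.2 gives $k\ge\alpha nh(p-1)$. Theorem 1.1, applied to $p^{\alpha-1}M$, gives $k\ge n(p^h-1)$. By Theorem 1.3 the true minimum is $\alpha n(p^h-1)$.

We now turn to the second part of Theorem 1.1.

*Definition* 1.3. Let $R$ be a finite local ring and let $n\ge1$. For $x,u\in R^n$ write $x\cdot u=x_1u_1+\dots+x_nu_n$. An *affine hyperplane* of $R^n$ is a set $\{x:\ x\cdot u=c\}$, where $c\in R$ and some $u_i$ is a unit. Points $b_1,\dots,b_k\in R^n$, not necessarily distinct, form a *$t$-fold blocking set* if every affine hyperplane contains $b_s$ for at least $t$ values of $s$. For $t=1$ we speak of a *blocking set*.

When $R$ is a chain ring, such as $\mathbb Z/p^\alpha\mathbb Z$, these are the hyperplanes of the affine Hjelmslev geometry over $R$; see [HL] for such geometries and their role in coding theory. Blocking sets in affine Hjelmslev planes have been considered by S. Boev and I. Landjev [BL], and we claim no priority for planes over chain rings of length two. We know of no earlier determination of the blocking number for general $n$ and $R$.

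**Theorem 1.5.** *Let $R$ be a finite local ring with radical $J$, and let $q=|R/J|$. Then the least size of a blocking set in $R^n$ is*
$$|J|\bigl(n(q-1)+1\bigr).\tag{1.4}$$
*Moreover, a $t$-fold blocking set in $R^n$ has at least $|J|\bigl((n+t-1)(q-1)+1\bigr)$ points.*

*Remark* 1.3. For a chain ring of length $l$, the number (1.4) is $q^{l-1}(n(q-1)+1)$. A blocking set in $R^n$ reduces modulo $J$ to a $|J|$-fold blocking set in $\mathbb F_q^n$, but Bruen's theorem then gives only $(n+|J|-1)(q-1)+1$ points. In the other direction, the coordinate axes have $n(|R|-1)+1$ points, which exceeds (1.4) whenever $n\ge2$ and $J\ne0$.

**Corollary 1.1.** *Let $R$ be the ring of integers of a number field. Suppose that $a+N$ cannot be omitted from an $m$-cover of $R^n$ by $k$ cosets of submodules. Then $R^n/N\cong\bigoplus_iR/\mathfrak p_i^{\alpha_i}$ for some nonzero prime ideals $\mathfrak p_i$, and*
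$$k\ge m+\sum_i\alpha_i\bigl(|R/\mathfrak p_i|-1\bigr).$$

*Proof.* The module $R^n/N$ is finite by Theorem 1.3(ii), so it has such a decomposition. Now apply the same theorem, noting that $R/\mathfrak p^\alpha$ has $\alpha$ composition factors, all isomorphic to $R/\mathfrak p$. ∎

**Corollary 1.2.** *Let $p$ be a prime divisor of a positive integer $d$, and let $B\subseteq(\mathbb Z/d\mathbb Z)^n$. Suppose that every form $u_1x_1+\dots+u_nx_n$ with $\gcd(u_1,\dots,u_n,d)=1$ takes all values modulo $d$ on $B$. Then*
$$|B|\ge\frac dp\bigl(n(p-1)+1\bigr),$$
*and this is best possible when $d$ is a power of $p$.*

*Proof.* Write $d=p^\alpha d'$ with $p\nmid d'$, and split $B$ into $d'$ parts according to the value of $x_1$ modulo $d'$. Apply the hypothesis to the forms congruent to $x_1$ modulo $d'$. By the Chinese remainder theorem, each part reduces to a blocking set in $(\mathbb Z/p^\alpha\mathbb Z)^n$. Both assertions now follow from Theorem 1.5. ∎

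Section 2 deals with modules over a complete discrete valuation ring. In Section 3 we pass to other rings and prove Theorems 1.3 and 1.4. Section 4, which needs only Lemma 2.1, contains the proof of Theorem 1.5.

## 2. Covers over a complete discrete valuation ring

We begin with a form of the punctured Nullstellensatz with multiplicities (cf. Ball and Serra [BaS], Kós and Rónyai [KR]), and include its short proof.

Let $F$ be a field, let $A_1,\dots,A_r$ be nonempty finite subsets of $F$, and let $e=(e_1,\dots,e_r)$ be a vector of positive integers. For $x\in F^r$ define the ideal
$$I_x(e)=\bigl((X_1-x_1)^{e_1},\dots,(X_r-x_r)^{e_r}\bigr)\subseteq F[X_1,\dots,X_r].$$
Put $g_i=\prod_{a\in A_i}(X_i-a)^{e_i}$ and $d_i=\deg g_i=e_i|A_i|$. Division by the monic polynomials $g_i$ writes any $P\in F[X_1,\dots,X_r]$ as
$$P=P^*+\sum_{i=1}^rh_ig_i,\qquad \deg_{X_i}P^*<d_i,\quad \deg(h_ig_i)\le\deg P\quad(1\le i\le r).\tag{2.1}$$
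In particular $\deg P^*\le\deg P$.

**Lemma 2.1.** *Let $A=A_1\times\dots\times A_r$.*

(i) *If $P\in I_x(e)$ for all $x\in A$, then $P^*=0$. If also $\deg P\le k$, then the homogeneous component of $P$ of degree $k$ lies in $(X_1^{d_1},\dots,X_r^{d_r})$.*

(ii) *Let $1\le n\le r$, and assume that $0\in A_i$ for $i\le n$. If $P\in I_x(e)$ for all $x\in A$ with $(x_1,\dots,x_n)\ne0$, then*
$$P^*=h\prod_{i=1}^n\frac{g_i}{X_i^{e_i}}\tag{2.2}$$
*for some polynomial $h$. If $P$ and all the $g_i$ have coefficients in a subring of $F$, then so does $h$.*

*Proof.* (i) The algebra
$$F[X_1,\dots,X_r]/(g_1,\dots,g_r)=\bigotimes_{i=1}^rF[X_i]/(g_i)$$
has as a basis the monomials of degree less than $d_i$ in each $X_i$. By the Chinese remainder theorem in each variable, it is the direct product of the algebras $F[X_1,\dots,X_r]/I_x(e)$ with $x\in A$. Hence $P^*=0$. The second assertion follows by taking the terms of degree $k$ in (2.1).

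(ii) Fix $i\le n$ and put $\tilde g_i=g_i/X_i^{e_i}$. We claim that $\tilde g_i$ divides $P^*$. This is clear if $A_i=\{0\}$. Otherwise, the remainder of $P^*$ on division by $\tilde g_i$ lies in $I_x(e)$ for every $x\in A$ with $x_i\ne0$. It is therefore zero, by part (i) with $A_i$ replaced by $A_i\setminus\{0\}$.

Since $\tilde g_1,\dots,\tilde g_n$ are pairwise coprime, (2.2) follows. All the divisions were by monic polynomials in one variable, which gives the last assertion. ∎

For the rest of this section, $O$ is a complete discrete valuation ring with uniformizer $\pi$, fraction field $K$ and finite residue field of order $q$. Let $v$ be the valuation on an algebraic closure $\overline K$, normalized by $v(\pi)=1$. Put $\gamma(X)=\pi X+X^q$. Let $\gamma_n$ be the $n$-fold iterate of $\gamma$, with $\gamma_0=X$, and let $\Lambda_n\subset\overline K$ be the set of roots of $\gamma_n$.

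We use the following theorem of J. Lubin and J. Tate [LT, Theorems 1 and 2]. There are power series $\Phi\in O[[X,Y]]$ and $[c]\in O[[X]]$ for $c\in O$, without constant terms and with $[\pi]=\gamma$, such that the operations
$$x\oplus y=\Phi(x,y),\qquad (c,x)\mapsto[c](x)$$
make $\{x\in\overline K:\ v(x)>0\}$ an $O$-module. Each $\Lambda_n$ is a submodule isomorphic to $O/\pi^nO$.

As $\gamma_n$ is monic of degree $q^n$ and has linear term $\pi^nX$, it follows that
$$\gamma_n(X)=\prod_{\lambda\in\Lambda_n}(X-\lambda),\qquad \frac{\gamma_n(X)}X\Big|_{X=0}=\pi^n.\tag{2.3}$$

**Lemma 2.2.** *If $\lambda\in\Lambda_n$ and $\lambda\ne0$, then $v(\lambda)\le1/(q-1)$.*

*Proof.* Choose $j\ge0$ such that $\mu=\gamma_j(\lambda)$ is nonzero and $\gamma(\mu)=0$. Then $\mu^{q-1}=-\pi$. Since $\mu\in\lambda O[\lambda]$, we have $v(\lambda)\le v(\mu)=1/(q-1)$. ∎

**Lemma 2.3.** *Let $M=\Lambda_{n_1}\times\dots\times\Lambda_{n_r}$ with $n_1\ge\dots\ge n_r\ge1$. Let $C$ be a coset of a submodule of $M$ with $0\notin C$. Then there are a polynomial $\chi\in O[X_1,\dots,X_r]$ and an element $\lambda\in\Lambda_{n_1}\setminus\{0\}$ such that $\chi(0)=0$ and $\chi(x)=\lambda$ for all $x\in C$.*

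*Proof.* Let $C$ be a coset of $N$. The module $M/N$ is a direct sum of cyclic modules killed by $\pi^{n_1}$, and each of these embeds in $\Lambda_{n_1}$. Project onto a summand in which $C$ has a nonzero component. This gives a homomorphism $\psi:M\to\Lambda_{n_1}$ that takes a constant value $\lambda\ne0$ on $C$.

The restriction of $\psi$ to the $i$th factor has image killed by $\pi^{n_i}$. So it is an endomorphism of the cyclic module $\Lambda_{n_i}$, and equals $[c_i]$ for some $c_i\in O$. Thus
$$\psi(x)=[c_1](x_1)\oplus\dots\oplus[c_r](x_r)$$
is given on $M$ by a power series in $O[[X_1,\dots,X_r]]$.

The functions on $M$ given by polynomials over $O$ form a finitely generated $O$-module, because the monic polynomial $\gamma_{n_i}(X_i)$ vanishes on $M$ for each $i$. This module is compact, and hence closed in the finite-dimensional $K$-space of all functions $M\to K(\Lambda_{n_1})$. The truncations of the power series converge to $\psi$ at every point of $M$. Therefore $\psi$ is given by a polynomial $\chi$ over $O$. ∎

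The proof below forms a product that vanishes away from $0$, shows that its value at $0$ is highly divisible, and bounds the valuations of its factors. This scheme is due to Szegedy [Sz] and to Lettl and Sun [LS], who apply it to complex characters and roots of unity.

**Theorem 2.1.** *Let $M\cong\bigoplus_{i=1}^rO/\pi^{n_i}O$ with $n_1\ge\dots\ge n_r\ge1$. If cosets $C_1,\dots,C_k$ of submodules form a punctured $t$-cover of $M$, then*
$$k\ge(q-1)(tn_1+n_2+\dots+n_r)=f_O(M)+(t-1)f_O(O/\operatorname{Ann}M).$$

*Proof.* Identify $M$ with $\Lambda_{n_1}\times\dots\times\Lambda_{n_r}\subset\overline K^{\,r}$. For each $C_s$ take $\chi_s$ and $\lambda_s$ as in Lemma 2.3. Put $O'=O[\Lambda_{n_1}]$ and
$$P=\prod_{s=1}^k(\lambda_s-\chi_s)\in O'[X_1,\dots,X_r],$$
where the subtraction is the ordinary one.

At each nonzero $x\in M$, at least $t$ of the factors vanish. Hence
$$P\in(X_1-x_1,\dots,X_r-x_r)^t\subseteq I_x(e),\qquad e=(t,1,\dots,1).$$
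Apply Lemma 2.1(ii) with $A_i=\Lambda_{n_i}$ and $n=r$. In view of (2.3), we obtain
$$P^*=h\prod_{i=1}^r\Bigl(\frac{\gamma_{n_i}(X_i)}{X_i}\Bigr)^{e_i},\qquad h\in O'[X_1,\dots,X_r].$$
Every $g_i$ vanishes at the origin, so $P(0)=P^*(0)$. This says that
$$\lambda_1\cdots\lambda_k=h(0)\,\pi^{tn_1+n_2+\dots+n_r}.$$
Since $v(h(0))\ge0$, Lemma 2.2 gives
$$tn_1+n_2+\dots+n_r\le\sum_{s=1}^kv(\lambda_s)\le\frac k{q-1}.\qquad∎$$

## 3. Passing to arbitrary rings

The first lemma is the module version of a splitting argument in [Sz].

**Lemma 3.1.** *Let $M=M_1\oplus\dots\oplus M_l$, and suppose that every submodule $N$ of $M$ equals $\bigoplus_j(N\cap M_j)$. Let $k$ cosets of submodules form a punctured $t$-cover of $M$. Then each $M_j$ has a punctured $t$-cover by $k_j$ cosets of submodules, where $k_1+\dots+k_l\le k$.*

*Proof.* The nonempty intersections of the given cosets with $M_j$ form a punctured $t$-cover of $M_j$. It suffices to show that no given coset $a+N$ meets two of the summands.

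Write $a=a_1+\dots+a_l$ with $a_i\in M_i$. If $a+N$ meets $M_j$, then $a_i\in N$ for all $i\ne j$. If it met two summands, we would have $a\in N$, that is, $0\in a+N$. ∎

**Lemma 3.2.** *Every finite ring $R$ has a commutative subring $A$, with the same identity, such that every simple $R$-module is simple as an $A$-module.*

*Proof.* By Wedderburn's theorems, $R$ modulo its radical is a product of matrix rings $\operatorname{Mat}_{d_i}(\mathbb F_{q_i})$, and the simple $R$-modules are the column spaces $\mathbb F_{q_i}^{d_i}$.

Identify the $i$th column space with the field of order $q_i^{d_i}$. Let $\theta_i$ be the matrix of multiplication by a generator of the multiplicative group of that field. Choose $\theta\in R$ lifting $(\theta_i)_i$. Then the powers of $\theta$ act transitively on the nonzero elements of each simple $R$-module. So the subring generated by $1$ and $\theta$ has the required property. ∎

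*Proof of Theorem* 1.3. (i) By Remark 1.1, only the lower bound needs proof, and we may assume $M\ne0$. Replacing $R$ by its image in the endomorphism ring of the additive group of $M$, we may also assume that $R$ is finite.

Take $A$ as in Lemma 3.2. Every $R$-submodule is an $A$-submodule, and a composition series over $R$ is a composition series over $A$. Thus $f_A(M)=f_R(M)$, and it suffices to treat $A$.

The ring $A$ is a product of finite commutative local rings. Its idempotents decompose $M$ as in Lemma 3.1, and $f_A$ is additive. So we may assume that $A$ is local, with residue field of order $q=p^h$.

Let $\phi\in\mathbb Z[T]$ be monic of degree $h$ and irreducible modulo $p$. Then $O=\mathbb Z_p[T]/(\phi)$, where $\mathbb Z_p$ is the ring of $p$-adic integers, is a complete discrete valuation ring with residue field of order $q$. By Hensel's lemma $\phi$ has a root in $A$. This gives a ring homomorphism $O\to A$ inducing an isomorphism of residue fields. Regard $M$ as an $O$-module through this map. Every $A$-submodule is an $O$-submodule, and $f_O(M)=f_A(M)$. Theorem 2.1 with $t=1$ completes the proof of (i).

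(ii) After a translation we have $a=0$. The $m$ cosets containing $0$ are then submodules with intersection $H$. An element outside $H$ misses at least one of them, so it lies in one of the other $k-m$ cosets. Thus $H$ and these $k-m$ cosets cover $M$, and among them only $H$ contains $0$.

By B. H. Neumann's lemma [N], the cosets of infinite index can be deleted from any finite cover of a group by cosets. Hence $H$ has finite index, and $M\setminus H$ is covered by at most $k-m$ cosets of finite index which avoid $0$. Let $N$ be the intersection of $H$ with the corresponding submodules. Then $\overline M=M/N$ is finite. Put $\overline H=H/N$.

The images of these cosets avoid $0$ and cover $\overline M\setminus\overline H$. As in [Sz], add $f_R(\overline H)$ cosets with union $\overline H\setminus\{0\}$, which exist by Remark 1.1. Part (i) now gives
$$k-m+f_R(\overline H)\ge f_R(\overline M)=f_R(\overline H)+f_R(M/H),$$
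and this is (1.2).

If $a_j+N_j$ cannot be omitted, then it contains an element $a$ lying in exactly $m$ of the cosets. For this $a$ we have $H\subseteq N_j$, and so $f_R(M/H)\ge f_R(M/N_j)$.

Finally, let $H$ be any submodule of finite index. By Remark 1.1, $M\setminus H$ is a union of $f_R(M/H)$ cosets of submodules. Together with $H$ and $m-1$ copies of $M$, they form an $m$-cover that attains (1.2) at $a=0$. ∎

*Proof of Theorem* 1.4. We may assume $M\ne0$. If $R$ is a field, then it is finite, and we apply Theorem 2.1 to $O=R[[T]]$, with $T$ acting as zero on $M$.

Otherwise, decompose $M$ into its nonzero primary components $M_{\mathfrak p}$. This decomposition satisfies the hypothesis of Lemma 3.1. Both $f_R(M)$ and $f_R(R/\operatorname{Ann}M)$ are additive over it, the latter by the Chinese remainder theorem.

Each $M_{\mathfrak p}$ is a module, with the same submodules, over the completion of $R$ at $\mathfrak p$. This completion is a complete discrete valuation ring, and its residue field is finite because $M_{\mathfrak p}$ is finite and nonzero. Apply Theorem 2.1 to each component and add the resulting inequalities. ∎

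## 4. Blocking sets over local rings

In this section $R$ is a finite local ring with radical $J$. The finite division ring $F=R/J$ is a field, of order $q$, and a bar denotes reduction modulo $J$. Every simple $R$-module is isomorphic to $F$. For $b\in R^r$ write $\bar b\cdot X=\bar b_1X_1+\dots+\bar b_rX_r$.

The next lemma says that, as far as linear equations are concerned, a module $L$ behaves like a point of multiplicity $|L|$ over $F$.

**Lemma 4.1.** *Let $L$ be a finite $R$-module, and let $b_s\in R^r$ and $c_s\in L$ for $s=1,\dots,k$. Suppose that every $x\in L^r$ satisfies at least $t$ of the equations*
$$b_s\cdot x=b_{s1}x_1+\dots+b_{sr}x_r=c_s.$$
*Then, in $F[X_1,\dots,X_r]$,*
$$\prod_{s=1}^k(\bar b_s\cdot X)\in\bigl(X_1^{t|L|},X_2^{|L|},\dots,X_r^{|L|}\bigr).\tag{4.1}$$

*Proof.* We use induction on $|L|$. If $L=0$, then $k\ge t$, and the product lies in $(X_1,\dots,X_r)^t\subseteq(X_1^t,X_2,\dots,X_r)$.

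Now let $L\ne0$. Choose a surjective homomorphism $\varphi:L\to F$ with kernel $L'$. Put $e=(t|L'|,|L'|,\dots,|L'|)$ and
$$P=\prod_{s=1}^k\bigl(\bar b_s\cdot X-\varphi(c_s)\bigr).$$
Fix $\xi\in F^r$, lift it through $\varphi$ to $x\in L^r$, and let
$$S=\{s:\ \bar b_s\cdot\xi=\varphi(c_s)\}.$$
For $s\in S$ we have $c_s-b_s\cdot x\in L'$.

If $y\in(L')^r$, then $x+y$ satisfies at least $t$ of the given equations, and their indices all belong to $S$. So $y$ satisfies at least $t$ of the equations
$$b_s\cdot y=c_s-b_s\cdot x\qquad(s\in S).$$
By the induction hypothesis, $\prod_{s\in S}(\bar b_s\cdot X)\in I_0(e)$. Substituting $X-\xi$ for $X$, we get
$$\prod_{s\in S}\bigl(\bar b_s\cdot X-\varphi(c_s)\bigr)\in I_\xi(e).$$

Thus $P\in I_\xi(e)$ for every $\xi\in F^r$. The homogeneous component of $P$ of degree $k$ is the product in (4.1), and $q|L'|=|L|$. Lemma 2.1(i), with $A_1=\dots=A_r=F$, now gives (4.1). ∎

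*Proof of Theorem* 1.5. Put $Q=|J|$. Let $b_1,\dots,b_k$ be a $t$-fold blocking set in $R^n$, and define
$$P=\prod_{s=1}^k(Z-\bar b_s\cdot Y)\in F[Y_1,\dots,Y_n,Z].$$
Let $e=(tQ,Q,\dots,Q)$, with $n+1$ entries.

Fix $u\in R^n$ with $\bar u\ne0$, fix $c\in R$, and let $S=\{s:\ \bar b_s\cdot\bar u=\bar c\}$. For each $(y,z)\in J^n\times J$, the equation $x\cdot(u+y)=c+z$ defines an affine hyperplane. It contains $b_s$ for at least $t$ values of $s$, all of them in $S$. In other words, every $(y,z)\in J^{n+1}$ satisfies at least $t$ of the equations
$$z-b_s\cdot y=b_s\cdot u-c\qquad(s\in S),$$
whose right-hand sides lie in $J$.

Lemma 4.1 with $L=J$ and $r=n+1$ shows that $\prod_{s\in S}(Z-\bar b_s\cdot Y)\in I_0(e)$. This product is unchanged when $(Y,Z)$ is replaced by $(Y-\bar u,Z-\bar c)$. Therefore
$$P\in I_{(\bar u,\bar c)}(e)\qquad\text{for all }(\bar u,\bar c)\in F^n\times F\text{ with }\bar u\ne0.$$
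By Lemma 2.1(ii), with all the $A_i$ equal to $F$,
$$P^*=h(Y,Z)\,(Y_1^{q-1}-1)^{tQ}\prod_{i=2}^n(Y_i^{q-1}-1)^Q\tag{4.2}$$
for some polynomial $h$.

Setting $Y=0$ in (2.1), we see that $P^*(0,Z)$ is the remainder of $Z^k$ modulo $(Z^q-Z)^Q$. This remainder is divisible by $Z^{\min(k,Q)}$. It is nonzero, since its value at $Z=1$ is $1$. By (4.2) it equals $\pm h(0,Z)$, so $\deg h\ge\min(k,Q)$. Consequently
$$k=\deg P\ge\deg P^*\ge\min(k,Q)+Q(n+t-1)(q-1).$$
The last term is at least $Q$, so $\min(k,Q)=Q$. Hence
$$k\ge Q\bigl((n+t-1)(q-1)+1\bigr).$$

It remains to construct a blocking set of size (1.4). Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of $R^n$, and put $\varepsilon_0=\varepsilon_{n+1}=0$. Let $T\subset R$ be a set of representatives of $F\setminus\{0\}$ with $1\in T$, and let
$$W=\{0\}\cup\{a\varepsilon_i:\ a\in T,\ 1\le i\le n\}.$$
Attach a direction $\delta(w)$ to each $w\in W$ by
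$$\delta(\varepsilon_i)=\varepsilon_i+\varepsilon_{i+1}\quad(0\le i\le n),\qquad \delta(a\varepsilon_i)=\varepsilon_i\quad(a\in T\setminus\{1\},\ 1\le i\le n).$$
The set
$$B=\{w+y\,\delta(w):\ w\in W,\ y\in J\}$$
has $Q(n(q-1)+1)$ points.

Consider an affine hyperplane $x\cdot u=c$. We claim that there is $w\in W$ such that $c-w\cdot u\in J$ and $\delta(w)\cdot u$ is a unit. If $\bar c=0$, let $i$ be the least index with $\bar u_i\ne0$, and take $w=\varepsilon_{i-1}$. If $\bar c\ne0$, let $i$ be the greatest index with $\bar u_i\ne0$, and take $w=a\varepsilon_i$ with $a\in T$ and $\bar a\bar u_i=\bar c$. In both cases $w\cdot u\equiv c$ and $\delta(w)\cdot u\equiv u_i$ modulo $J$, which proves the claim.

Now $y=(c-w\cdot u)(\delta(w)\cdot u)^{-1}$ belongs to $J$, and the point $w+y\,\delta(w)$ of $B$ lies on the hyperplane. Thus $B$ is a blocking set. ∎
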